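# Endo-chain conditions and T-nilpotence via extremal endo-submodules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction, terminology, and background

When does a chain condition on a direct sum $\bigoplus_{i\in I}M_i$, regarded as a module over its endomorphism ring, leave room for only finitely many isomorphism types of summands? Huisgen-Zimmermann and Saorín gave three answers in [4, Theorem H]. The ascending chain condition suffices in the presence of right semi-T-nilpotence. The descending chain condition suffices in the presence of left semi-T-nilpotence. In the latter case, the chain condition may also be traded for right T-nilpotence together with a finiteness condition on endosocles. We give a short proof of the entire theorem, starting from the definitions (Theorem D of Section 4). The proof shows, moreover, that the $M_i$ need neither be indecomposable nor have local endomorphism rings.

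One idea serves for all three parts. Suppose that the summands are pairwise non-isomorphic, and that $U$ is *minimal among the endo-submodules of infinite support*. If finitely many components of $U$ are discarded, the remaining ones still generate an endo-submodule of infinite support, and hence generate $U$. So every component of $U$ is generated by images of components not yet visited, and an infinite sequence of maps violating left semi-T-nilpotence can be chosen one map at a time. The ascending case is dual.

Some words on earlier work are in order. The only previous proof of the full theorem known to us is the original one. It handles the ascending and descending cases by two different constructions, each ending in König's graph theorem [4, Lemmas F and G]. The descending case relies on local endomorphism rings, on the relative endosocle series, and on a doubly indexed system of submodules defined through the Jacobson radical. The third part passes in addition through [4, Proposition E], which uses Harada's description of that radical and König's theorem once more. None of these tools is needed here. We do retain two elementary devices from [4]: the componentwise description of endo-submodules in Lemma A(1), and the choice of the submodule $X$ in Lemma C. The way we obtain simple submodules from T-nilpotence is the classical one of Bass [3].

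Extremal infinite objects are not new to representation theory. In his work on finite representation type and large modules [1, 2], Auslander passes from a finitely generated functor of infinite length to a quotient of infinite length whose proper quotients all have finite length. This is the model for Lemma B. Closest to Lemma C are Ringel's minimal infinite submodule-closed subcategories; see in particular [6, Section 3], where a module is discarded and minimality is then invoked. Krause and Prest obtain such subcategories from a compactness property and Zorn's lemma [5, Section 4], a pattern which recurs in our proof of part (III). Our contribution is the observation that the same kind of choice, made among endo-submodules and measured by supports, proves the theorem of [4].

Section 2 describes the endo-submodules of a direct sum. Section 3 contains the two dual lemmas, and Section 4 the theorem.

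*Prerequisites*

Modules are left modules over a ring $R$ with identity, and maps between them are $R$-linear. An *endo-submodule* of $M$ is a submodule over $\operatorname{End}_R(M)$. The terms *endo-noetherian*, *endo-artinian* and *endosocle* refer to this module structure, as does finite generation of the endosocle.

A family $(M_i)_{i\in I}$ is *right semi-T-nilpotent* if, whenever $i_1,i_2,\dots$ are distinct indices and $f_n:M_{i_n}\to M_{i_{n+1}}$ are non-isomorphisms, each $x\in M_{i_1}$ satisfies $f_n\cdots f_1(x)=0$ for some $n$. It is *right T-nilpotent* if this also holds when indices are allowed to repeat. It is *left semi-T-nilpotent* if, whenever $i_1,i_2,\dots$ are distinct indices and $f_n:M_{i_{n+1}}\to M_{i_n}$ are non-isomorphisms, each $R$-submodule $X\subseteq M_{i_1}$ with $M_{i_1}/X$ finitely cogenerated contains $\operatorname{Im}(f_1\cdots f_n)$ for some $n$. As usual, a module is *finitely cogenerated* if every family of submodules with zero intersection has a finite subfamily with zero intersection.

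## 2. Endo-submodules of direct sums

We begin with the routine facts which permit us to work one component at a time.

**Lemma A.** *Let $M=\bigoplus_{i\in I}M_i$.*

(1) *The endo-submodules of $M$ are exactly the sums $U=\bigoplus_{i\in I}U_i$ of subgroups $U_i\subseteq M_i$ such that $f(U_i)\subseteq U_j$ for all $i,j\in I$ and all $f:M_i\to M_j$. In particular, the intersection of such a $U$ with a subsum $\bigoplus_{i\in I'}M_i$ is an endo-submodule of that subsum.*

(2) *If $M$ is endo-noetherian (endo-artinian), then so is every subsum.*

(3) *If the $M_i$ are endo-noetherian (endo-artinian) and lie in finitely many isomorphism classes, then $M$ is endo-noetherian (endo-artinian).*

*Proof.* (1) An endo-submodule is stable under the projections onto the $M_i$, and under each $f:M_i\to M_j$ extended by zero. Conversely, an endomorphism of $M$ takes $x\in M_i$ to a finite sum of elements $f_j(x)$ with $f_j:M_i\to M_j$.

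(2) Let $e\in S=\operatorname{End}_R(M)$ be the projection onto the subsum, whose endomorphism ring is then $eSe$. An endo-submodule $W$ of $eM$ satisfies $e(SW)=eSeW=W$. Hence $W\mapsto SW$ preserves strict inclusions.

(3) By (1), an isomorphism $M_i\to M_j$ carries $U_i$ onto $U_j$. So a chain of endo-submodules of $M$ is determined by finitely many of its chains of components, and each of these becomes stationary. $\square$

From now on, $U_i=U\cap M_i$ denotes the $i$-th component of an endo-submodule $U$. The *support* of $U$ is the set $\{i\mid U_i\ne0\}$, and its *cosupport* is the set $\{i\mid U_i\neq M_i\}$.

## 3. T-nilpotence versus extremal endo-submodules

In this section, $(M_t)_{t\in T}$ is a family of pairwise non-isomorphic modules and $M=\bigoplus_{t\in T}M_t$. Thus every map between summands with different indices is a non-isomorphism. An empty composition of maps is read as the identity.

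**Lemma B.** *If the set of endo-submodules of $M$ with infinite cosupport has a maximal element $U$, then $(M_t)_{t\in T}$ is not right semi-T-nilpotent.*

*Proof.* We claim that, for every finite $F\subseteq T$ and every $s\in T$,

$$U_s=\bigcap_{t\in T\setminus F}\ \ \bigcap_{f:M_s\to M_t}f^{-1}(U_t).\tag{$*$}$$

Fix $F$ and call the right-hand side $V_s$. By Lemma A(1), $V=\bigoplus_s V_s$ is an endo-submodule containing $U$. For $s\notin F$, the identity of $M_s$ is among the maps $f$, so $V_s=U_s$. Hence $V$ has infinite cosupport, and maximality gives $V=U$.

Pick $t_1\in T$ and $x\in M_{t_1}\setminus U_{t_1}$. Suppose that distinct indices $t_1,\dots,t_n$ and maps $f_k:M_{t_k}\to M_{t_{k+1}}$ for $k<n$ have been chosen with

$$f_{n-1}\cdots f_1(x)\notin U_{t_n}.$$

Applying $(*)$ to $s=t_n$ and $F=\{t_1,\dots,t_n\}$, we find $t_{n+1}\notin F$ and $f_n:M_{t_n}\to M_{t_{n+1}}$ with $f_n\cdots f_1(x)\notin U_{t_{n+1}}$. The recursion therefore continues indefinitely, and no composition $f_n\cdots f_1$ annihilates $x$. $\square$

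Reversing the arrows gives the companion statement.

**Lemma C.** *If the set of endo-submodules of $M$ with infinite support has a minimal element $U$, then $(M_t)_{t\in T}$ is not left semi-T-nilpotent.*

*Proof.* We claim that, for every finite $F\subseteq T$ and every $s\in T$,

$$U_s=\sum_{t\in T\setminus F}\ \ \sum_{f:M_t\to M_s}f(U_t).\tag{$**$}$$

Fix $F$ and call the right-hand side $V_s$. By Lemma A(1), $V=\bigoplus_sV_s$ is an endo-submodule contained in $U$. For $s\notin F$, the identity of $M_s$ is among the maps $f$, so $V_s=U_s$. Hence $V$ has infinite support, and minimality gives $V=U$.

Pick $t_1\in T$ and $0\ne x\in U_{t_1}$. By Zorn's lemma, there is an $R$-submodule $X$ of $M_{t_1}$ which is maximal subject to $x\notin X$. Every nonzero submodule of $M_{t_1}/X$ contains $x+X$, so this factor module is finitely cogenerated. Moreover, $U_{t_1}\not\subseteq X$.

Suppose that distinct indices $t_1,\dots,t_n$ and maps $f_k:M_{t_{k+1}}\to M_{t_k}$ for $k<n$ have been chosen with

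$$f_1\cdots f_{n-1}(U_{t_n})\not\subseteq X.$$

Applying $(**)$ to $s=t_n$ and $F=\{t_1,\dots,t_n\}$, we find $t_{n+1}\notin F$ and $f_n:M_{t_{n+1}}\to M_{t_n}$ with $f_1\cdots f_n(U_{t_{n+1}})\not\subseteq X$. The recursion therefore continues indefinitely, and no composition $f_1\cdots f_n$ has its image in $X$. $\square$

## 4. Main result and remarks

The following is [4, Theorem H], without the assumption that the modules be indecomposable and, in part (I), without the assumption that their endomorphism rings be local.

**Theorem D.** *Let $(M_i)_{i\in I}$ be a family of nonzero $R$-modules, and let $T\subseteq I$ contain exactly one index for each isomorphism class occurring in the family.*

**(I)** *These two conditions are equivalent:*

1. *The sum $\bigoplus_{i\in I}M_i$ is endo-noetherian and the family $(M_t)_{t\in T}$ is right semi-T-nilpotent.*
2. *The set $T$ is finite and all $M_t$ are endo-noetherian.*

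**(II)** *These two conditions are equivalent:*

1. *The sum $\bigoplus_{i\in I}M_i$ is endo-artinian and the family $(M_t)_{t\in T}$ is left semi-T-nilpotent.*
2. *The set $T$ is finite and all $M_t$ are endo-artinian.*

**(III)** *If $(M_t)_{t\in T}$ is left semi-T-nilpotent and right T-nilpotent, and if $\bigoplus_{t\in T'}M_t$ has finitely generated endosocle for every cofinite $T'\subseteq T$, then $T$ is finite.*

*Proof.* Set $M=\bigoplus_{t\in T}M_t$. If $T$ is infinite, then the endo-submodule $0$ has infinite cosupport, and $M$ has infinite support.

(I) and (II). Condition (2) implies (1) by Lemma A(3), since both semi-T-nilpotence conditions are vacuous for finite $T$. Now assume (1). By Lemma A(2), the chain condition passes to $M$ and to each $M_t$. If $T$ were infinite, the ascending chain condition would supply the maximal element required in Lemma B, and the descending chain condition the minimal element required in Lemma C. In either case this contradicts (1).

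(III). Assume that $T$ is infinite. We will show that the intersection of any nonempty chain $\mathcal C$ of endo-submodules of $M$ with infinite support again has infinite support. Zorn's lemma then supplies the minimal element required in Lemma C, and we have a contradiction.

It suffices to show that $\bigcap\mathcal C$ has nonzero intersection with $M'=\bigoplus_{t\in T'}M_t$ for each cofinite $T'\subseteq T$. Let $S'=\operatorname{End}_R(M')$, and let $B$ be the endosocle of $M'$.

We first check that $U\cap B\neq0$ for each $U\in\mathcal C$. Start with a nonzero element of a component of $U$ indexed by $T'$, and apply non-isomorphisms between members of $(M_t)_{t\in T'}$ for as long as a nonzero result can be obtained. By right T-nilpotence this process stops. It stops at a nonzero $y\in U_t$, with $t\in T'$, which is annihilated by every non-isomorphism $M_t\to M_s$ with $s\in T'$. Each nonzero element of $S'y$ is therefore the image of $y$ under an automorphism of $M_t$, and so generates $S'y$. Thus $S'y$ is simple, and $y\in U\cap B$.

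Being semisimple and finitely generated, $B$ has finite length over $S'$. Hence the chain of nonzero $S'$-submodules $U\cap B$, for $U\in\mathcal C$, has a least member. This member lies in both $\bigcap\mathcal C$ and $M'$, as required. $\square$

*Remarks.* (a) Lemmas B and C also yield the two main lemmas of [4], Lemmas F and G, for arbitrary families of pairwise non-isomorphic nonzero modules. In those lemmas, each cofinite subsum $M'$ is only assumed to be finitely generated, respectively finitely cogenerated, over its endomorphism ring. In the first case, if the union of a chain of endo-submodules contains $M'$, then so does one of its members. Hence infinite cosupport is preserved under unions of chains. In the second case, a chain of nonzero endo-submodules of $M'$ has nonzero intersection. Hence infinite support is preserved under intersections of chains. For infinite $T$, Zorn's lemma thus provides the extremal element in both cases.

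(b) The semi-T-nilpotence hypotheses and the endosocle hypothesis of Theorem D cannot be omitted; see [4, Examples J and O].
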